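\documentclass{amsart}

\usepackage{amsmath, amssymb, amsfonts}
\usepackage{enumerate}
\usepackage{dsfont}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\voi}{VoI}
\DeclareMathOperator{\E}{\mathsf{E}}
\DeclareMathOperator{\eig}{eig}
\newcommand{\V}{\mathcal{V}}
\newcommand{\J}{\mathcal{J}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}
\title[Value of Information: A $7/5$ Bound on the Optimality Gap]{Value of Information in Feedback Control:\\ A $7/5$ Bound on the Optimality Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the tradeoff between packet rate and regulation cost for multi-dimensional Gauss--Markov processes. The standard design pairs a symmetric trigger, based on the value of information, with a certainty-equivalent controller driven by a linear estimator. We prove that its loss is at most $7/5$ times the global optimum over all causal policies, for every plant, dimension, and horizon. The bound persists after the loss attainable with a free channel is subtracted from both sides. If the price of a packet varies in time, the factor is $14/(7+3r)$, where $r$ is the ratio of the smallest price to the largest. We also prove that the design is exactly optimal unless the price exceeds an explicit eigenvalue threshold at two consecutive times. In particular, it is optimal for horizons up to two. An example with horizon three shows that it is not always optimal, contrary to a published theorem. The main tool is a Pr\'ekopa--Leindler type inequality for an explicit comparison function that is compatible with the dynamic programming recursion.

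\smallskip
\noindent \textbf{Keywords.}
approximation guarantees, event-triggered control, globally optimal solutions, Pr\'ekopa--Leindler inequality, rate-regulation tradeoff, value of information.
\end{abstract}

\section{Introduction}
When a feedback loop is closed over a costly channel, an event trigger must decide when to send data, and a controller must decide how to act in the meantime. The two decisions are coupled, because the absence of a packet carries information. The usual design removes this coupling by symmetry. The controller runs a linear predictor, and the trigger transmits when the value of information, an even function of the prediction mismatch, is nonnegative. Soleymani, Baras, and Hirche~\cite{voi} showed that this design is a Nash equilibrium. Soleymani, Baras, Hirche, and Johansson~\cite[Theorem~1]{global} stated that it is globally optimal for all multi-dimensional Gauss--Markov processes. As we will see, that statement does not hold in general. Our purpose is to replace it with a guarantee that holds for every plant, and with conditions under which the optimality gap is indeed zero.

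\subsection{Related Work}
For scalar processes, global optimality of symmetric policies is well understood. Lipsa and Martins~\cite{lipsa} proved it for remote estimation by majorization, building on the work of Hajek~\emph{et~al.}~\cite{hajek}. Molin and Hirche~\cite{molin2017} reached the same solution through an iterative algorithm. Nayyar~\emph{et~al.}~\cite{nayyar} covered vector processes whose state matrix is a multiple of an orthogonal matrix and whose noise is isotropic. The rearrangement arguments in these works need a family of centered balls that is respected by both the dynamics and the cost, and a general plant has no such family.

A second line of work concerns the structure of the controller. Molin and Hirche~\cite{molin2013} established certainty equivalence for triggers that can be written in terms of primitive random variables, and Ramesh~\emph{et~al.}~\cite{ramesh} analyzed the dual effect that is present otherwise. Recently, Etcibasi~\emph{et~al.}~\cite{etcibasi} pointed out that symmetry is often assumed implicitly, and studied its optimality for scalar plants. The first step of our proof follows the reductions in~\cite{lipsa, molin2017, molin2013}.

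Constant-factor guarantees for event-based sampling go back to Cogill~\emph{et~al.}~\cite{cogill}, who found a simple trigger within a factor of six of the best one. In their problem the estimator is fixed. Our benchmark is the joint optimum, in which the controller is free to exploit silence.

Our analytic tool comes from a different area. Borell~\cite{borell} proved Ehrhard's inequality by heat flow and a maximum principle, and Barthe and Huet~\cite{barthe} extended the argument. Ivanisvili and Volberg~\cite{iv} and Ivanisvili~\cite{ivanisvili} identified the partial differential inequality that a smooth function must satisfy in order to play the role of the geometric mean in the Gaussian Pr\'ekopa--Leindler inequality. We use their method. What we add is a particular nonsmooth function that is also compatible with the other operations of the dynamic program.

\subsection{Overview and Outline}
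Our main result is that the value-of-information design is within a factor $7/5$ of the global optimum when all packets have the same price, and within an explicit factor below $2$ for any positive prices. No assumption is made on stability, rank, dimension, or horizon. The idea is to run two copies of an optimal solution on coupled noises, and to let the symmetric design follow half the difference of their states. Any bias that the optimal controller applies during silence cancels in this difference. We also recover the conclusion of~\cite{global} for arbitrary state matrices under a checkable condition on the prices, and we give an example showing that some condition is needed.

Section~\ref{sec2} describes the tradeoff. Section~\ref{sec3} states and proves the result, and Section~\ref{sec4} concludes. The comparison function is constructed in the Appendix.

\subsection{Preliminaries}
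We write $\mathbb{N}_{[i,j]}$ for the integers from $i$ to $j$, $a_+$ for $\max\{a,0\}$, and $|x|_M^2$ for $x^TMx$. For $X,Y\succeq0$, the smallest eigenvalue of $XY$ is $\eig_{\min}(XY)$. The density of a centered scalar Gaussian variable with variance $\sigma^2$ is $\varphi_\sigma$. A probability measure is log-concave if it has a log-concave density on some affine subspace. We use Danskin's formula~\cite{danskin}: if $F(s,\xi)$ and $\partial_sF(s,\xi)$ are continuous and $\xi$ ranges over a compact set, then the right derivative of $s\mapsto\max_\xi F(s,\xi)$ is the largest value of $\partial_sF$ over the maximizers, and the left derivative is the smallest.

\section{Rate-Regulation Tradeoff}\label{sec2}
We adopt the model of~\cite{global}. For $k\in\mathbb{N}_{[0,N]}$, with $N\geq1$, the state $x_k\in\mathbb{R}^n$ and the output $y_k$ satisfy
\begin{align*}
x_{k+1}=A_kx_k+B_ku_k+w_k,\qquad y_k=C_kx_k+v_k.
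\end{align*}
The vectors $x_0$, $w_k$, $v_k$ are independent and Gaussian. The initial state has mean $m_0$ and covariance $M_0$, and the noises are centered with covariances $W_k\succ0$ and $V_k\succ0$.

At time $k$, the event trigger knows the outputs up to time $k$ and all earlier decisions. It computes the conditional mean $\check{x}_k$ of $x_k$ and chooses $\delta_k\in\{0,1\}$. If $\delta_k=1$, then $\check{x}_k$ reaches the controller at time $k+1$. The controller chooses $u_k$ from the packets received up to time $k$ and all earlier decisions. A triggering policy $\pi$ and a control policy $\mu$ are arbitrary sequences of Borel stochastic kernels on these information sets. The loss is
\begin{align*}
\Phi(\pi,\mu):=\frac{1}{N+1}\E\sum_{k=0}^N\Big[(1-\lambda)\ell_k\delta_k+\lambda\big(|x_{k+1}|^2_{Q_{k+1}}+|u_k|^2_{R_k}\big)\Big],
\end{align*}
where $\lambda\in(0,1)$, $\ell_k\geq0$, $Q_k\succeq0$, and $R_k\succ0$. We denote its infimum over all policy profiles by $\Phi^{\mathrm{opt}}$, and call $\theta_k:=\ell_k(1-\lambda)/\lambda$ the price of a packet at time $k$.

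The control and filtering Riccati recursions are
\begin{gather*}
\Lambda_k=B_k^TS_{k+1}B_k+R_k,\qquad L_k=\Lambda_k^{-1}B_k^TS_{k+1}A_k,\qquad \Gamma_k=L_k^T\Lambda_kL_k,\\
S_k=Q_k+A_k^TS_{k+1}A_k-\Gamma_k,\qquad S_{N+1}=Q_{N+1},\qquad Q_0:=0,\\
\Sigma_k=M_kC_k^T(C_kM_kC_k^T+V_k)^{-1}C_kM_k,\qquad M_{k+1}=A_k(M_k-\Sigma_k)A_k^T+W_k.
\end{gather*}
Under every policy profile, the Kalman filter gives $\check{x}_0=m_0+\zeta_0$ and $\check{x}_{k+1}=A_k\check{x}_k+B_ku_k+\zeta_{k+1}$. The corrections $\zeta_k$ are independent centered Gaussian vectors with covariances $\Sigma_k$. The controller can always compute the linear predictor
\begin{align*}
\bar{x}_0=m_0,\qquad \bar{x}_{k+1}=A_k\bar{x}_k+B_ku_k+\delta_kA_k\tilde{e}_k,\qquad \tilde{e}_k:=\check{x}_k-\bar{x}_k,
\end{align*}
and the mismatch obeys
\begin{align}\label{eq:mismatch}
\tilde{e}_0=\zeta_0,\qquad \tilde{e}_{k+1}=(1-\delta_k)A_k\tilde{e}_k+\zeta_{k+1}.
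\end{align}
Finally, we set $q_k(x):=|A_kx|^2_{\Gamma_{k+1}}$ and
\begin{align*}
\Phi_0:=\frac{\lambda}{N+1}\Big(\E|x_0|^2_{S_0}+\sum_{k=0}^N\tr(S_{k+1}W_k+\Gamma_kM_k)\Big)\geq0.
\end{align*}
By (\ref{eq:squares}) below, $\Phi_0$ is the optimal loss when packets are free.

\section{Optimality Gap of the Value of Information}\label{sec3}
We need two value functions. In the first, the controller trusts its linear predictor. In the second, it shifts its prediction during silence by a sequence of offsets $c=(c_0,\dots,c_{N-1})$, with $c_k\in\mathbb{R}^n$.

\begin{definition}[Value functions]
Let $\V^\star_N=\V_N=0$ and $\J^\star_N=\J_N=0$. For $k\in\mathbb{N}_{[0,N-1]}$, define
\begin{align*}
\V_k^\star(x)&:=\min\big\{\theta_k+\J^\star_{k+1},\ q_k(x)+\E\V^\star_{k+1}(A_kx+\zeta_{k+1})\big\},\\
\V_k(x;c)&:=\min\big\{\theta_k+\J_{k+1},\ q_k(x-c_k)+\E\V_{k+1}(A_kx+\zeta_{k+1};c)\big\},
\end{align*}
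together with $\J^\star_k:=\E\V_k^\star(\zeta_k)$ and $\J_k:=\inf_c\E\V_k(\zeta_k;c)$.
\end{definition}

\begin{definition}[Value of information]
For $k\in\mathbb{N}_{[0,N-1]}$, let
\begin{align*}
\voi_k:=q_k(\tilde{e}_k)+\E\V^\star_{k+1}(A_kx+\zeta_{k+1})\big|_{x=\tilde{e}_k}-\theta_k-\J^\star_{k+1},
\end{align*}
and let $\voi_N:=-\theta_N$. The profile $(\pi^\star,\mu^\star)$ is given by $\delta_k=\mathds{1}_{\voi_k\geq0}$ and $u_k=-L_k\bar{x}_k$.
\end{definition}

This is the profile in~\cite[Theorem~1]{global}. Let $r$ be the ratio of the smallest to the largest of $\ell_0,\dots,\ell_{N-1}$, with $r:=1$ if they all vanish. We call a time $k\in\mathbb{N}_{[0,N-2]}$ \emph{expensive} if
\begin{align*}
\theta_k>\eig_{\min}(\Gamma_{k+1}\Sigma_{k+1}).
\end{align*}

\begin{theorem}\label{thm:1}
The rate-regulation tradeoff has the following properties.
\begin{enumerate}[(i)]
\item For every instance,
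\begin{align}\label{eq:main}
\Phi(\pi^\star,\mu^\star)-\Phi_0\ \leq\ \frac{14}{7+3r}\,\big(\Phi^{\mathrm{opt}}-\Phi_0\big).
\end{align}
In particular, $\Phi(\pi^\star,\mu^\star)\leq\frac75\Phi^{\mathrm{opt}}$ when $\ell_k$ is constant.
\item If no two consecutive times are expensive, then $\Phi(\pi^\star,\mu^\star)=\Phi^{\mathrm{opt}}$. In particular, this holds whenever $N\leq2$.
\item There is an instance with $n=3$, $N=3$, and $\ell_k=1$ for all $k$, for which $\Phi(\pi^\star,\mu^\star)>\Phi^{\mathrm{opt}}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $\Phi_0$ is subtracted, the bound (\ref{eq:main}) applies to the part of the loss that is caused by the price of communication, however small that part is. Part (ii) places no symmetry requirement on $A_k$. If the matrices $\Gamma_k$ and $\Sigma_k$ are nonsingular, it gives global optimality for all $\lambda$ in an explicit interval ending at $1$. Part (iii) shows that the horizon in (ii) is the best possible and that the factor in (i) cannot be $1$. It contradicts~\cite[Theorem~1]{global}. The third step of the proof there calls for a symmetric trigger that is more concentrated than a given trigger along a linear statistic of the innovations. That statistic changes with time, and concentration along one statistic gives no control along the next, so the required trigger need not exist. The equilibrium result of~\cite{voi} is not affected.
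\end{remark}

\begin{proof}
The proof has four steps. The first reduces the theorem to a comparison of $\J_0^\star$ with $\J_0$. The other three prove (i), (ii), and (iii).

\medskip
\emph{Step 1: Reduction.} We show that
\begin{align}\label{eq:reduction}
\Phi^{\mathrm{opt}}=\Phi_0+\frac{\lambda}{N+1}\J_0,\qquad \Phi(\pi^\star,\mu^\star)=\Phi_0+\frac{\lambda}{N+1}\J^\star_0.
\end{align}
Fix a profile with finite loss, and realize its randomization by independent seeds. Let $\mathcal{F}_k$ be generated by the seeds and the Kalman innovations up to time $k$, with $\mathcal{F}_{-1}$ generated by the seeds alone. Then $\delta_k$, $\tilde{e}_k$, $u_{k+1}$, and $\bar{x}_{k+1}$ are $\mathcal{F}_k$-measurable. The vector $\zeta_k+x_k-\check{x}_k$ is centered, has covariance $M_k$, and is independent of $\mathcal{F}_{k-1}$. The usual completion of squares turns the regulation cost into $\sum_k\E|u_k+L_kx_k|^2_{\Lambda_k}$ plus a constant. With (\ref{eq:mismatch}), this gives
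\begin{equation}\label{eq:squares}
\begin{aligned}
&\frac{N+1}{\lambda}(\Phi-\Phi_0)=\E\Big[|u_0+L_0m_0|^2_{\Lambda_0}+\theta_N\delta_N\Big]\\
&\qquad+\E\sum_{k=0}^{N-1}\Big[\theta_k\delta_k+\big|u_{k+1}+L_{k+1}\bar{x}_{k+1}+(1-\delta_k)L_{k+1}A_k\tilde{e}_k\big|^2_{\Lambda_{k+1}}\Big].
\end{aligned}
\end{equation}

Call $j$ a restart time if $j=0$ or $\delta_{j-1}=1$. We claim that, on the event that $j$ is a restart time, the terms with $k\geq j$ in the last sum have conditional expectation at least $\J_j$ given $\mathcal{F}_{j-1}$. This is trivial for $j=N$, and we proceed by backward induction. If nothing is sent at times $j,\dots,k$, the controller learns nothing after time $j$ except this fact. On that event, $u_{k+1}+L_{k+1}\bar{x}_{k+1}$ therefore coincides with an $\mathcal{F}_{j-1}$-measurable vector. Write the $\Lambda_{k+1}$-orthogonal projection of this vector onto the range of $L_{k+1}A_k$ as $-L_{k+1}A_kc_k$. The $k$th term is then at least $q_k(\tilde{e}_k-c_k)$. If the first transmission occurs at time $k$, the conditional cost from $k$ on is at least $\theta_k+\J_{k+1}$, by the induction hypothesis. What remains is an optimal stopping problem for (\ref{eq:mismatch}), started at $\tilde{e}_j=\zeta_j$, with $c$ fixed. Its value is $\E\V_j(\zeta_j;c)\geq\J_j$, which proves the claim.

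Conversely, the infimum defining $\J_j$ is attained. Indeed, we may take each $c_k$ orthogonal to the null space of $q_k$. Along a subsequence of a minimizing sequence, each $c_k$ either converges or satisfies $q_k(c_k)\to\infty$. In the limit, the second case forces a transmission at time $k$, and replacing such a $c_k$ by $0$ cannot increase the cost. Now take $u_0=-L_0m_0$ and $\delta_N=0$. After each restart time $j$, and until the next one, use a minimizer $c$ for $\J_j$. Transmit when the first entry of the minimum in $\V_k(\tilde{e}_k;c)$ is not larger than the second, and apply
\begin{align*}
u_{k+1}=-L_{k+1}\big(\bar{x}_{k+1}+(1-\delta_k)A_kc_k\big).
\end{align*}
The right side of (\ref{eq:squares}) then equals $\J_0$. The same calculation with zero offsets and $\V_k^\star$ gives $\J_0^\star$ for $(\pi^\star,\mu^\star)$. This proves (\ref{eq:reduction}).

We record some facts for later use. All the value functions are bounded and continuous, and $\V_k^\star$ is even. Adding $x$ to the state at time $k$ has the same effect as replacing $c_i$ by $c_i-A_{i-1}\cdots A_kx$ for all $i\geq k$. Hence
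\begin{align*}
\mathcal{D}_k(x;c):=\E\V_k(x+\zeta_k;c)-\J_k\geq0,
\end{align*}
and, for $k\leq N-1$,
\begin{align}\label{eq:excess}
\mathcal{E}_k(x;c):=\V_k(x;c)-\J_{k+1}=\min\big\{\theta_k,\ q_k(x-c_k)+\mathcal{D}_{k+1}(A_kx;c)\big\}
\end{align}
lies in $[0,\theta_k]$. In particular, $\J_k\geq\J_{k+1}$.

\medskip
\emph{Step 2: Proof of (i).} If $\theta_0,\dots,\theta_{N-1}$ all vanish, then $\J_0^\star=\J_0=0$. Otherwise, divide all $\theta_k$ and $q_k$ by the largest of these prices, so that $r\leq\theta_k\leq1$. Put
\begin{align*}
\chi:=\frac{10}{7+3r}\geq1,\qquad \bar\kappa:=\frac75\chi=\frac{14}{7+3r}.
\end{align*}
Let $H$ be the function in Lemma~\ref{lemma:H} in the Appendix. It is symmetric and nondecreasing in each argument. We prove by backward induction that, for all $x$, $y$, and $c$,
\begin{align}\label{eq:ind1}
\E\V_k^\star\Big(\frac{x-y}{2}+\zeta_k\Big)-\bar\kappa\J_k\leq\chi H\big(\mathcal{D}_k(x;c),\mathcal{D}_k(y;c)\big).
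\end{align}
Taking $x=y=0$ and a minimizer $c$ for $\J_k$ in (\ref{eq:ind1}) gives
\begin{align}\label{eq:ind2}
\J_k^\star\leq\bar\kappa\J_k,
\end{align}
since $H(0,0)=0$. For $k=0$, this is (\ref{eq:main}).

Both sides of (\ref{eq:ind1}) vanish for $k=N$. Suppose that (\ref{eq:ind1}), and hence (\ref{eq:ind2}), holds at time $k+1$. Write $a=\mathcal{D}_{k+1}(A_kx;c)$ and $b=\mathcal{D}_{k+1}(A_ky;c)$. The definition of $\V_k^\star$ gives
\begin{align}\label{eq:ind3}
\V_k^\star\Big(\frac{x-y}{2}\Big)-\bar\kappa\J_{k+1}\leq\min\Big\{\theta_k,\ q_k\Big(\frac{x-y}{2}\Big)+\chi H(a,b)\Big\}.
\end{align}
We claim that
\begin{align}\label{eq:ind4}
\V_k^\star\Big(\frac{x-y}{2}\Big)-\bar\kappa\J_{k+1}\leq\chi H\big(\mathcal{E}_k(x;c),\mathcal{E}_k(y;c)\big).
\end{align}
If one of $\mathcal{E}_k(x;c)$ and $\mathcal{E}_k(y;c)$ equals $\theta_k$, then by Lemma~\ref{lemma:H}(a) the right side is at least
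\begin{align*}
\chi H(\theta_k,0)\geq\chi\theta_k(7+3r)/10=\theta_k,
\end{align*}
and the claim follows from (\ref{eq:ind3}). Otherwise, by (\ref{eq:excess}), the two arguments are $a+z$ and $b+z'$, where $z=q_k(x-c_k)$ and $z'=q_k(y-c_k)$. Since $\sqrt{q_k}$ is a seminorm,
\begin{align*}
q_k\Big(\frac{x-y}{2}\Big)\leq\frac14\big(\sqrt z+\sqrt{z'}\big)^2.
\end{align*}
The claim now follows from (\ref{eq:ind3}), Lemma~\ref{lemma:H}(c), and $\chi\geq1$.

Next, we average over the noise. For $w\in\mathbb{R}^n$, let
\begin{gather*}
f(w)=\mathcal{E}_k(x+\Sigma_k^{1/2}w;c),\qquad g(w)=\mathcal{E}_k(y-\Sigma_k^{1/2}w;c),\\
h(w)=\chi^{-1}\Big(\V_k^\star\Big(\frac{x-y}{2}+\Sigma_k^{1/2}w\Big)-\bar\kappa\J_{k+1}\Big).
\end{gather*}
The functions $f$ and $g$ take values in $[0,1]$. By (\ref{eq:ind3}) we have $h\leq1$, and by (\ref{eq:ind4}) we have $h(\frac{w+w'}{2})\leq H(f(w),g(w'))$. Let $z:=\J_k-\J_{k+1}\geq0$. Lemma~\ref{lemma:average} and Lemma~\ref{lemma:H}(b) give
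\begin{align*}
\E\V_k^\star\Big(\frac{x-y}{2}+\zeta_k\Big)-\bar\kappa\J_{k+1}
&\leq\chi H\big(\mathcal{D}_k(x;c)+z,\mathcal{D}_k(y;c)+z\big)\\
&\leq\chi H\big(\mathcal{D}_k(x;c),\mathcal{D}_k(y;c)\big)+\bar\kappa z.
\end{align*}
This is (\ref{eq:ind1}) at time $k$, and (i) is proved.

\medskip
\emph{Step 3: Proof of (ii).} This step uses only the recursions for the value functions, and is valid for any $\Gamma_k,\Sigma_k\succeq0$. Define the gain from staying silent and its average by
\begin{align*}
U_k(x;c):=\theta_k-\mathcal{E}_k(x;c),\qquad \bar{U}_k(x;c):=\E U_k(x+\zeta_k;c).
\end{align*}
Then $U_{N-1}(x;c)=(\theta_{N-1}-q_{N-1}(x-c_{N-1}))_+$. Suppose that $\J_i=\J_i^\star$ for all $i>k$. Then $\V_i(\cdot\,;0)=\V_i^\star$ for $i\geq k$, and, if $k\leq N-2$,
\begin{align}\label{eq:gain}
U_k(x;c)=\big(\alpha_k-q_k(x-c_k)+\bar{U}_{k+1}(A_kx;c)\big)_+,\qquad \alpha_k:=\theta_k-\bar{U}_{k+1}(0;0).
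\end{align}
Consider the following two properties, each required for all $c$.
\begin{itemize}
\item[$(\mathrm{P}_k)$] $U_k(\frac{x-y}{2};0)\geq\sqrt{U_k(x;c)U_k(y;c)}$ for all $x$ and $y$.
\item[$(\mathrm{I}_k)$] $\int U_k(m+w;c)\,\nu(dw)\leq\int U_k(w;0)\,\nu(dw)$ for all $m\in\mathbb{R}^n$ and all log-concave probability measures $\nu$ that are symmetric about the origin.
\end{itemize}
Property $(\mathrm{P}_{N-1})$ holds because $q_{N-1}$ is convex and even. Lemma~\ref{lemma:PL}, applied to $U_k(m+w;c)$ and $U_k(m-w;c)$, shows that $(\mathrm{P}_k)$ implies $(\mathrm{I}_k)$. Taking $m=0$ and $\nu$ to be the law of $\zeta_k$ shows that $(\mathrm{I}_k)$ implies $\J_k=\J_k^\star$. We need two more implications.

First, $(\mathrm{P}_{k+1})$ implies $(\mathrm{I}_k)$. Indeed, by Lemma~\ref{lemma:PL}, $\bar{U}_{k+1}$ inherits the inequality in $(\mathrm{P}_{k+1})$. By (\ref{eq:gain}), $U_k(x;c)=\int_{\mathbb{R}}\mathds{1}_{\mathcal{A}_t(c)}(x)\,dt$, where
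\begin{align*}
\mathcal{A}_t(c):=\big\{x:\ q_k(x-c_k)-\alpha_k<t<\bar{U}_{k+1}(A_kx;c)\big\}.
\end{align*}
If $x,y\in\mathcal{A}_t(c)$, then $\frac{x-y}{2}\in\mathcal{A}_t(0)$. Lemma~\ref{lemma:PL} therefore gives $\nu(\mathcal{A}_t(c)-m)\leq\nu(\mathcal{A}_t(0))$, and we integrate over $t$.

Second, if $k$ is not expensive, then $(\mathrm{I}_{k+1})$ implies $(\mathrm{P}_k)$. We may assume that $U_k(x;c)$ and $U_k(y;c)$ are positive. By (\ref{eq:excess}), both $q_k(x-c_k)$ and $q_k(y-c_k)$ are then less than $\theta_k$. So $z:=A_k\frac{x-y}{2}$ satisfies $z^T\Gamma_{k+1}z<\theta_k$. Since $0<\theta_k\leq\eig_{\min}(\Gamma_{k+1}\Sigma_{k+1})$, we have $\Sigma_{k+1}\succ0$ and $\Gamma_{k+1}\succeq\theta_k\Sigma_{k+1}^{-1}$. Hence $z^T\Sigma_{k+1}^{-1}z<1$. Let $\nu$ be the equal mixture of the laws of $\zeta_{k+1}+z$ and $\zeta_{k+1}-z$. Its density is proportional to
\begin{align*}
\exp\big(-\tfrac12w^T\Sigma_{k+1}^{-1}w\big)\cosh\big(z^T\Sigma_{k+1}^{-1}w\big),
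\end{align*}
which is log-concave because $(\log\cosh)''\leq1$. Applying $(\mathrm{I}_{k+1})$ with $m=A_k\frac{x+y}{2}$, and using that $\bar{U}_{k+1}(\cdot\,;0)$ is even, we obtain
\begin{align*}
\tfrac12\bar{U}_{k+1}(A_kx;c)+\tfrac12\bar{U}_{k+1}(A_ky;c)\leq\bar{U}_{k+1}(z;0).
\end{align*}
By (\ref{eq:gain}) and the convexity of $q_k$, it follows that $U_k(\frac{x-y}{2};0)$ is at least the arithmetic mean of $U_k(x;c)$ and $U_k(y;c)$. This gives $(\mathrm{P}_k)$.

Now go backward in time. At a time $k\leq N-2$ that is not expensive, the second implication gives $(\mathrm{P}_k)$ and thus $(\mathrm{I}_k)$. At an expensive time $k$, the time $k+1$ either equals $N-1$ or is not expensive. So $(\mathrm{P}_{k+1})$ holds, and the first implication gives $(\mathrm{I}_k)$. Hence $\J_k=\J_k^\star$ for all $k$, and (ii) is proved.

\medskip
\emph{Step 4: Proof of (iii).} Let $n=N=3$, $\lambda=1/2$, $\ell_k=1$, and $A_k=B_k=C_k=I$, so that $\theta_k=1$. Any positive definite $\Gamma_1,\Gamma_2,\Gamma_3$ and $\Sigma_0,\Sigma_1,\Sigma_2$ arise from an instance of this form. To see this, let $\alpha$ exceed all their eigenvalues, and take
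\begin{align*}
Q_4&=\alpha I,& Q_k&=\Gamma_k,& R_k&=\alpha^2\Gamma_k^{-1}-\alpha I,& k&=1,2,3,\\
M_0&=\alpha I,& W_k&=\Sigma_k,& V_k&=\alpha^2\Sigma_k^{-1}-\alpha I,& k&=0,1,2,
\end{align*}
with $R_0=W_3=V_3=I$. Then $S_1,\dots,S_4$ and $M_0,\dots,M_3$ all equal $\alpha I$, and the Riccati recursions return the prescribed matrices.

By Step 3, $(\mathrm{P}_2)$ and $(\mathrm{I}_1)$ always hold. So (\ref{eq:gain}) is valid for $k=0,1$, and for every $c$,
\begin{align*}
\J_0^\star-\J_0\geq\Delta:=\bar{U}_0(0;c)-\bar{U}_0(0;0).
\end{align*}
For fixed $c$, (\ref{eq:gain}) shows that $\Delta$ is continuous in the matrices $\Gamma_k,\Sigma_k\succeq0$. It is therefore enough to find positive semi-definite matrices and offsets with $\Delta>0$.

We first construct a nonconvex planar region. For a standard Gaussian variable $Z$ and $\sigma>0$, let
\begin{align*}
h(y):=\E\big(1-(y+\sigma Z)^2\big)_+,\qquad f(y):=1-h(0)+h(y)\geq h(y)>0.
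\end{align*}
These functions are bounded, even, real analytic, and nonincreasing on $[0,\infty)$. We have
\begin{align*}
h'(y)&=-2\E\big[(y+\sigma Z)\mathds{1}_{|y+\sigma Z|<1}\big],\\
h''(y)&=2\varphi_\sigma(1-y)+2\varphi_\sigma(1+y)-2\,\mathsf{P}(|y+\sigma Z|<1).
\end{align*}
As $\sigma\to0$, both $h(1)/\sigma$ and $\sigma h''(1)$ tend to $2\varphi_1(0)$, and $h'(1)\to-1$. Since $8\varphi_1(0)^2>1$, we can fix $\sigma$ such that $2f(1)f''(1)>f'(1)^2$. This means that $(\sqrt f)''(1)>0$. Fix $y_0\in(0,1)$ with $(\sqrt f)''(y_0)>0$, and put
\begin{align*}
\beta:=\sqrt{f(y_0)}/y_0,\qquad \psi(y):=\sqrt{f(y)}-\beta y.
\end{align*}
Then $\psi'<0$ on $[0,1]$, $\psi(y_0)=0$, and $\psi''(y_0)>0$. So $\psi^{-1}$ is strictly convex near $0$. For small $|d|$, the set $\{y\in(-1,1):(d+\beta y)^2<f(y)\}$ is an interval of length $l(d)=\psi^{-1}(d)+\psi^{-1}(-d)$. We can thus fix $d$ with $l(d)>l(0)$.

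Let $\xi_1,\xi_2,Z,Z_1,Z_2$ be independent centered Gaussian variables, the first two with variance $\omega^2$ and the others with variance $1$. For $z\in\mathbb{R}^3$, write $Tz:=(z_1-\beta z_2,z_3)$. Choose
\begin{align*}
\zeta_0&=(\xi_1,\xi_2,0),&\zeta_1&=(0,0,\sigma Z),&\zeta_2&=\eta(Z_1,0,Z_2),\\
q_0(z)&=z_1^2,&q_1(z)&=(z_2+z_3)^2,&q_2(z)&=K^2|Tz|^2,
\end{align*}
and the offsets $c_0=c_1=0$ and $c_2=(d,0,0)$. Put $\varepsilon_K:=\int_{\mathbb{R}^2}(1-K^2|v|^2)_+\,dv$. Then
\begin{align*}
\bar{U}_2(z;c)=\varepsilon_Kg_K(Tz-Tc_2),
\end{align*}
where $\varepsilon_K\to0$ and $g_K$ converges uniformly to $g(v):=\varphi_\eta(v_1)\varphi_\eta(v_2)$ as $K\to\infty$. Let $X:=\zeta_0+\zeta_1$. Applying the inequality $(a+b)_+\geq a_++b\mathds{1}_{a>0}$ to (\ref{eq:gain}), for $k=0$ and $k=1$, gives
\begin{align*}
\Delta\geq\varepsilon_K\E\Big[\mathds{1}_{\mathcal{S}_K}\big(g_K(TX-(d,0))-g_K(TX)\big)\Big],
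\end{align*}
where $\mathcal{S}_K:=\{U_0(\zeta_0;0)>0,\ U_1(X;0)>0\}$. As $K\to\infty$, the expressions inside the positive parts in $U_0(\zeta_0;0)$ and $U_1(X;0)$ converge to $f(\xi_2)-\xi_1^2$ and $1-(\xi_2+\sigma Z)^2$. These limits are almost surely nonzero. Hence
\begin{align}\label{eq:limit}
\liminf_{K\to\infty}\frac{\Delta}{\varepsilon_K}\geq\int_{\mathbb{R}^2}p(v)\big(g(v-(d,0))-g(v)\big)\,dv,
\end{align}
where
\begin{align*}
p(v):=\varphi_\sigma(v_2)\int_{\mathbb{R}}\varphi_\omega(v_1+\beta y)\varphi_\omega(y)\,\mathds{1}_{(v_1+\beta y)^2<f(y)}\,\mathds{1}_{|y+v_2|<1}\,dy
\end{align*}
is the density of $TX$ restricted to the limiting event. The function $p$ is bounded. It is also continuous, since $(v_1+\beta y)^2=f(y)$ has finitely many solutions $y$. As $\omega\to\infty$, the ratio $p(d,0)/p(0,0)$ tends to $l(d)/l(0)>1$. Fix $\omega$ with $p(d,0)>p(0,0)$. As $\eta\to0$, the right side of (\ref{eq:limit}) tends to $p(d,0)-p(0,0)$, so it is positive for some $\eta>0$. Then $\Delta>0$ for large $K$. This proves (iii) and completes the proof.
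\end{proof}

\begin{remark}\label{rem:limit}
We do not claim that $7/5$ is sharp, but little more can be gained from a better comparison function. Suppose that a function $H$ has $H(0,0)=0$ and $H(1,0)\geq1$, satisfies Lemma~\ref{lemma:H}(c), and satisfies Lemma~\ref{lemma:H}(b) with a constant $\kappa$ in place of $7/5$. Then
\begin{align*}
\tfrac98\kappa\geq H\big(\tfrac98,\tfrac98\big)\geq H(1,0)+\tfrac12\geq\tfrac32,
\end{align*}
so $\kappa\geq4/3$. A symmetric affine function cannot give $\kappa<2$, which is why Lemma~\ref{lemma:average} is needed in place of the linearity of expectation.
\end{remark}

\section{Conclusion}\label{sec4}
We showed that the value-of-information design loses at most a factor $7/5$ against the global optimum under a constant packet price, and at most $14/(7+3r)$ in general. It loses nothing unless two consecutive times are expensive, and it can be strictly suboptimal from horizon three on. Two questions remain open. We have not determined the worst-case factor for a constant price. It lies in $(1,7/5]$, and by Remark~\ref{rem:limit} a bound below $4/3$ would need a further idea. We also do not know whether a single factor below $2$ is valid for all time-varying prices.

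\section*{Appendix}
The first lemma is the Pr\'ekopa--Leindler inequality; see~\cite{prekopa, gardner}. The form below follows from the one for Lebesgue measure on multiplying the three functions by the density of $\nu$.

\begin{lemma}[Pr\'ekopa--Leindler inequality]\label{lemma:PL}
Let $\nu$ be a log-concave probability measure on $\mathbb{R}^n$, and let $f,g,h$ be nonnegative Borel functions with $h(\frac{x+y}{2})\geq\sqrt{f(x)g(y)}$ for all $x,y$. Then $\int h\,d\nu\geq(\int f\,d\nu\int g\,d\nu)^{1/2}$.
\end{lemma}

The second lemma constructs the comparison function. Properties (a), (b), and (c) account for a transmission, for the change in the restart value, and for the estimation error, respectively. Property (d) accounts for the noise.

\begin{lemma}\label{lemma:H}
There is a continuous symmetric function $H:[0,\infty)^2\to\mathbb{R}$ with the following properties, where $a,b,z,z'\geq0$.
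\begin{enumerate}[(a)]
\item $H(0,0)=0$, and $H(a,0)\geq a(7+3a)/10$ for $a\leq1$.
\item $H(a+z,b+z)\leq H(a,b)+\frac75z$.
\item $H(a+z,b+z')\geq H(a,b)+\frac14(\sqrt z+\sqrt{z'})^2$.
\item If $a,b>0$ and $H(a,b)<1$, there is a function $\hat{H}$ with $\hat{H}\geq H$ near $(a,b)$ and $\hat{H}(a,b)=H(a,b)$, which is either affine or of the form
\begin{align*}
\hat{H}(a',b')=\gamma_0-\beta_0\sqrt{(\alpha_0-a')(\alpha_0-b')},\qquad \alpha_0>\max\{a,b\}.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa:=7/5$, $\bar{s}:=\sqrt{2/7}$, and $\rho:=(1+\bar{s})/(2\bar{s})$. Define $\bar\xi>0$ by $\tanh\bar\xi=\bar{s}$, so that $\cosh\bar\xi=\sqrt\kappa$. For $s\in[0,\bar{s}]$, write $t:=\sqrt{1-s^2}$ and
\begin{align*}
\gamma(s):=\kappa\rho\int_0^s\Big(1-\frac{x^2}{1+x}\Big)dx=\kappa\rho\Big(2s-\frac{s^2}{2}-\log(1+s)\Big).
\end{align*}
Since $\kappa\rho>2.0095$ and $2\bar{s}-\frac17-\log(1+\bar{s})>0.4979$, we have $\gamma(\bar{s})>1$. With $m_\xi:=\frac12(e^\xi a+e^{-\xi}b)$, define
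\begin{gather*}
F(s,\xi):=\gamma(s)+\kappa t\,(m_\xi-\rho s\cosh\xi),\\
H_s(a,b):=\max_{|\xi|\leq\bar\xi}F(s,\xi),\qquad H(a,b):=\min_{0\leq s\leq\bar{s}}H_s(a,b).
\end{gather*}
Then $H$ is continuous and symmetric. Equivalently,
\begin{align*}
H_s(a,b)=\gamma(s)-\kappa t\,G(\rho s-a,\rho s-b),\qquad G(v,v'):=\min_{|\xi|\leq\bar\xi}\tfrac12(e^\xi v+e^{-\xi}v').
\end{align*}
The function minimized in $G$ equals its own second derivative in $\xi$. Thus, when $G>0$, it is strictly convex and the optimal $\xi$ is unique.

Direct differentiation gives
\begin{align}
\partial_\xi F&=\kappa t\big(\tfrac12(e^\xi a-e^{-\xi}b)-\rho s\sinh\xi\big),\label{eq:Fxi}\\
-\frac{t}{\kappa}\partial_sF&=s\big(m_\xi-\rho s\sinh|\xi|\big)+\rho D(s,\xi),\label{eq:Fs}
\end{align}
where
\begin{align*}
D(s,\xi):=s^2\sinh|\xi|+(1-2s^2)\cosh\xi-\frac{1-2s^2+s^3}{t}.
\end{align*}
The function $D$ is strictly increasing in $|\xi|$ and vanishes when $\tanh|\xi|=s$. So it has the sign of $\tanh|\xi|-s$. At any maximizer $\xi$ of $F(s,\cdot)$ we have $\xi\,\partial_\xi F\geq0$, and (\ref{eq:Fxi}) yields
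\begin{align}\label{eq:first}
m_\xi\geq\rho s\sinh|\xi|.
\end{align}

We first show the following. If $(a,b)\neq(0,0)$ and the minimum defining $H(a,b)$ is attained at some $s<\bar{s}$, then
\begin{align}\label{eq:active}
G(\rho s-a,\rho s-b)>0\quad\text{and}\quad t\cosh\xi\leq1,
\end{align}
where $\xi$ is the maximizer of $F(s,\cdot)$. By Danskin's formula, some maximizer $\xi$ has $\partial_sF\geq0$. Then (\ref{eq:Fs}) and (\ref{eq:first}) give $D\leq0$. Hence $\tanh|\xi|\leq s$, that is, $t\cosh\xi\leq1$. We cannot have $s=0$, because $\xi=0$ would then maximize the strictly convex function $\xi\mapsto m_\xi$. Rearranging $\partial_sF\geq0$, and using $\cosh\xi\geq1$ and $t>s$, we find
\begin{align*}
s(m_\xi-\rho s\cosh\xi)&\leq\rho\Big(\frac{1-2s^2+s^3}{t}-t^2\cosh\xi\Big)\\
&\leq\frac{\rho}{t}(t^2-s^2+s^3-t^3)=-\frac{\rho}{t}(t-s)(1-s)(1-t)<0.
\end{align*}
Thus $G>0$, the maximizer is unique, and (\ref{eq:active}) holds.

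For (a), let $a>0$ and $b=0$, and put $\epsilon(s):=2\rho s^2/(1+s)$. This function is increasing and convex, with $\epsilon(\bar{s})=\bar{s}$. For $s>0$, (\ref{eq:Fxi}) has the sign of $a-\rho s(1-e^{-2\xi})$. This expression is strictly decreasing in $\xi$, is positive at $\xi=0$, and equals $a-\epsilon(s)$ when $\tanh\xi=s$. So the maximizer $\xi$ is unique and positive. Let $0<s<\bar{s}$. If $\epsilon(s)<a$, then $\tanh\xi>s$, and $\partial_sF<0$ by (\ref{eq:Fs}) and (\ref{eq:first}). If $\epsilon(s)>a$, then $\tanh\xi<s$, equality holds in (\ref{eq:first}), and $\partial_sF>0$. Hence $s\mapsto H_s(a,0)$ is minimized at
\begin{align*}
s(a):=\epsilon^{-1}(\min\{a,\bar{s}\}),
\end{align*}
and the corresponding maximizer has $\tanh\xi=s(a)$. Substitution gives
\begin{align*}
H(a,0)=\frac\kappa2\Big((1+s(a))a-\int_0^{s(a)}\epsilon(x)\,dx\Big)=\frac\kappa2\int_0^a\big(1+s(z)\big)\,dz.
\end{align*}
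In particular, $H(0,0)=0$ by continuity, and
\begin{align*}
H(1,0)=\frac\kappa2(1+\bar{s})-\kappa\rho\bar{s}+\gamma(\bar{s})=\gamma(\bar{s})>1.
\end{align*}
Since $s(\cdot)$ is concave, so is $H(a,0)/a=\frac\kappa2\int_0^1(1+s(ya))\,dy$. This ratio tends to $7/10$ as $a\to0$ and exceeds $1$ at $a=1$. It is therefore at least $(7+3a)/10$ on $(0,1]$.

For (b), let $(a,b)\neq(0,0)$, and let $s$ attain the minimum in $H(a,b)$. The right derivative of $z\mapsto H_s(a+z,b+z)$ at $0$ is $\kappa t\cosh\xi$ for some maximizer $\xi$. This is at most $\kappa$, by (\ref{eq:active}) if $s<\bar{s}$, and because $t\cosh\bar\xi=1$ if $s=\bar{s}$. Since $H\leq H_s$ with equality at $(a,b)$, the upper right Dini derivative of $H$ in the direction $(1,1)$ is at most $\kappa$ away from the origin. As $H$ is continuous, (b) follows.

For (c), note that $\kappa t\geq\sqrt\kappa\geq\cosh\xi$ for all admissible $s$ and $\xi$. By the Cauchy--Schwarz inequality,
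\begin{align*}
\frac{\kappa t}{2}(e^\xi z+e^{-\xi}z')\geq\frac14(e^{-\xi}+e^{\xi})(e^\xi z+e^{-\xi}z')\geq\frac14\big(\sqrt z+\sqrt{z'}\big)^2.
\end{align*}
So $F(s,\xi)$ satisfies (c) for every $s$ and $\xi$, and therefore $H$ does.

For (d), let $s$ attain the minimum in $H(a,b)$, and put $v=\rho s-a$ and $v'=\rho s-b$. Then $G(v,v')>0$. This follows from (\ref{eq:active}) if $s<\bar{s}$, and from $H(a,b)<1<\gamma(\bar{s})$ if $s=\bar{s}$. Suppose first that $e^\xi v=e^{-\xi}v'$ at the optimal $\xi$. Then $v,v'>0$ and $G(v,v')=\sqrt{vv'}$. At nearby points, $G$ is at least the geometric mean of its arguments, so we can take $\alpha_0=\rho s$, $\beta_0=\kappa t$, and $\gamma_0=\gamma(s)$. Otherwise, the optimal $\xi$ is an endpoint at which the derivative in $\xi$ does not vanish. By strict convexity, the same endpoint is optimal at all nearby points. Then $H_s$ is affine near $(a,b)$, and we take $\hat{H}=H_s$.
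\end{proof}

The last lemma shows that comparison by $H$ survives Gaussian averaging. Its proof is the maximum principle argument of~\cite{borell, barthe, iv}, applied to the functions $\hat{H}$.

\begin{lemma}\label{lemma:average}
Let $f,g:\mathbb{R}^n\to[0,1]$ and $h:\mathbb{R}^n\to(-\infty,1]$ be bounded continuous functions such that $h(\frac{x+y}{2})\leq H(f(x),g(y))$ for all $x,y$. If $Z$ is a standard Gaussian vector, then
\begin{align*}
\E h(Z)\leq H\big(\E f(Z),\E g(Z)\big).
\end{align*}
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:H}(c), $H$ is nondecreasing in each argument. We may replace $f$ by $\max\{f,\min\{1,(|x|-R)_+\}\}$, do the same with $g$, and let $R\to\infty$ at the end. So assume that $f=g=1$ outside a ball. For $\tau\in[0,1]$, let $f_\tau(x):=\E f(x+\sqrt\tau Z)$, and define $g_\tau$ and $h_\tau$ likewise. For $\varepsilon>0$, put
\begin{align*}
\Psi(\tau,x,y):=h_\tau\Big(\frac{x+y}{2}\Big)-H\big(f_\tau(x),g_\tau(y)\big)-\varepsilon\tau.
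\end{align*}
It suffices to show that $\Psi\leq0$, and then to take $\tau=1$, $x=y=0$, and $\varepsilon\to0$.

We have $\Psi\leq0$ at $\tau=0$. Moreover, $f_\tau$ and $g_\tau$ tend to $1$ at infinity, uniformly in $\tau$, and $H(1,0)\geq1\geq h_\tau$. Hence $\limsup\Psi\leq0$ as $|x|+|y|\to\infty$. If $\Psi$ were positive somewhere, it would thus attain a positive maximum at a point with $\tau>0$. There, $a:=f_\tau(x)$ and $b:=g_\tau(y)$ are positive, and $H(a,b)<1$. Let $\hat\Psi$ be obtained from $\Psi$ by replacing $H$ with the function $\hat{H}$ in Lemma~\ref{lemma:H}(d). Then $\hat\Psi$ is smooth near this point and has a local maximum at it. With $\mathcal{L}:=\frac12\sum_i(\partial_{x_i}+\partial_{y_i})^2$, we get
\begin{align}\label{eq:max}
\nabla_x\hat\Psi=\nabla_y\hat\Psi=0,\qquad (\partial_\tau-\mathcal{L})\hat\Psi\geq0.
\end{align}

The operator $\partial_\tau-\mathcal{L}$ annihilates $f_\tau(x)$, $g_\tau(y)$, and $h_\tau(\frac{x+y}{2})$. If $\hat{H}$ is affine, it follows that $(\partial_\tau-\mathcal{L})\hat\Psi=-\varepsilon$, which contradicts (\ref{eq:max}). In the other case, put $\phi=\alpha_0-f_\tau(x)$ and $\phi'=\alpha_0-g_\tau(y)$, both of which are positive. Then
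\begin{align*}
\nabla_x\hat\Psi-\nabla_y\hat\Psi&=\frac{\beta_0}{2}\sqrt{\phi\phi'}\Big(\frac{\nabla\phi}{\phi}-\frac{\nabla\phi'}{\phi'}\Big),\\
(\partial_\tau-\mathcal{L})\hat\Psi&=\frac{\beta_0}{8}\sqrt{\phi\phi'}\,\Big|\frac{\nabla\phi}{\phi}-\frac{\nabla\phi'}{\phi'}\Big|^2-\varepsilon.
\end{align*}
The first line vanishes by (\ref{eq:max}), so the second equals $-\varepsilon$. This again contradicts (\ref{eq:max}).
\end{proof}

\end{document}
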